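# Optimal polarization control of optical transmission of two metal films with periodic arrays of elliptical holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transmission of two closely spaced, perfectly conducting films with small elliptical holes is derived from Maxwell's equations with controlled errors. Between a polarizer and an analyzer, one such structure passes any one of four spectral lines, with peak transmittance and spectral purity tending to 100%. Another produces every mixture of three prescribed lines, such as red, green and blue. We prove that no linear device can switch more colours, or freely mix more colours, in this way.

---

A filter whose colour is set by the polarization of light needs no tunable material, which makes it attractive for displays, imaging and security features. Elliott *et al.* [1] observed that a gold film with elliptical holes changes its transmitted colour from blue to red as the incident and detected polarizations are varied. The idea has since led to two-colour pixels [2,3], a four-colour plasmonic retarder [4] and birefringent dielectric filters with about 70% transmission [5]. Pixels with three antennas at 60° pass through all hues in reflection, along one closed curve of partly saturated colours [6]. These devices either are described by wavelength-independent principal axes or work without an analyzer. We shall see that either feature limits them to two cleanly separated bands. Further control has been obtained by adding liquid-crystal cells [7] or thick retarder stacks [8].

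Several known effects suggest how a thin structure could do better. Small holes in a perfect conductor can transmit completely at a lattice resonance [9], as can a pair of perforated acoustic screens [10]. Double hole arrays transmit through the plasmon guided between the films [11]. Elliptical perturbations can set the polarizations of several resonances of a dielectric slab [12], and can do so separately on its two faces [13]. The three independent Jones-matrix entries of one layer, and the four of a bilayer, have been used to multiplex images [14,15].

In this letter we find how many colours can be controlled by a polarizer and an analyzer, and we give hole arrays that reach the limits. The *purity* of a colour means the fraction of the detected power that lies in its band, and $\varepsilon$ denotes the scale of the holes.

- **(A)** One structure switches among four lines, each with peak transmittance $1-O(\varepsilon)$ and purity $1-O(\varepsilon^2)$ under broadband illumination.
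- **(B)** A structure with one elliptical hole per cell in each film gives every mixture of three prescribed lines, to accuracy $O(\varepsilon)$. The pure colours have peak transmittance $9/16+O(\varepsilon)$.
- **(C)** No linear device can switch among five colours or freely mix four. A single reciprocal thin film can switch among at most three, and cannot give all three a transmittance above $9/16$ without crosstalk.

The constructions are for ideal conductors, whereas the limits hold with arbitrary absorption.

The structure consists of two perfectly conducting films of zero thickness, at $z=0$ (film 1) and $z=h$ (film 2). They enclose a lossless dielectric of constant index $n$, with vacuum outside. The films share a lattice with primitive vectors $\mathbf D_1,\mathbf D_2$ and cell area $S$. At each of the four inversion centres
$$\mathbf r_\nu=(\nu_1\mathbf D_1+\nu_2\mathbf D_2)/2,\qquad \nu_1,\nu_2\in\{0,1\},$$
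film $s$ has either no hole or a centred elliptical hole $\varepsilon\Omega_{s\nu}$. The ellipses $\Omega_{s\nu}$ and the unit of length are fixed as $\varepsilon\to0$. Light of wavenumber $k=\omega/c$ and unit Jones vector $\mathbf p$ falls normally on film 1, with time dependence $e^{-i\omega t}$. The transmitted amplitude is $J(k)\mathbf p$, and an analyzer $\mathbf a$ passes the fraction $|\mathbf a^\dagger J\mathbf p|^2$.

Each ellipse is described by a real symmetric $2\times2$ polarizability matrix $\alpha$, whose principal axes are those of the ellipse. For semi-axes $\ell$ and $\ell\sqrt{1-m}$, its values along the minor and major axes are
$$\frac{2\pi\ell^3m}{3(\mathrm K-\mathrm E)},\qquad \frac{2\pi\ell^3m(1-m)}{3[\mathrm E-(1-m)\mathrm K]},\tag{1}$$
where $\mathrm K(m)$ and $\mathrm E(m)$ are the complete elliptic integrals. These are twice the classical magnetic polarizabilities of the aperture [16]. Their ratio goes continuously from 1 to $\infty$ as $m$ goes from 0 to 1. Hence every positive definite $\alpha$ belongs to some ellipse. With $\alpha=0$ for an absent hole, define for each reciprocal lattice vector $\mathbf G$
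$$A_s(\mathbf G)=\sum_\nu\cos(\mathbf G\cdot\mathbf r_\nu)\,\alpha_{s\nu}.$$

Let $I$ be a closed interval of positive $k$ on which $nkh<\pi$ and $k<|\mathbf G|$ for all $\mathbf G\ne0$. Let $\pm\mathbf G_1,\dots,\pm\mathbf G_N$ be all the reciprocal vectors with $|\mathbf G|/n\in I$, and suppose that the numbers $k_j=|\mathbf G_j|/n$ are distinct and interior to $I$. Put
$$\mathbf u_j=A_1(\mathbf G_j)\hat{\mathbf G}_j,\qquad \mathbf v_j=A_2(\mathbf G_j)\hat{\mathbf G}_j,$$
where a hat denotes a unit vector, and suppose that these are not both zero. We shall prove that, uniformly on $I$,
$$J(k)=-\sum_{j=1}^N\frac{J_j+O(\varepsilon)}{1-i(k-\tilde k_j)/\gamma_j}+O(\varepsilon^4),\tag{2}$$
where $\tilde k_j=k_j+O(\varepsilon^3)$ and
$$J_j=\frac{2\mathbf v_j\mathbf u_j^T}{|\mathbf u_j|^2+|\mathbf v_j|^2},\qquad \gamma_j=\frac{\varepsilon^6k_j^2(|\mathbf u_j|^2+|\mathbf v_j|^2)}{4S^2h}.\tag{3}$$
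Thus the lattice fixes the lines, film 1 fixes the polarization that each line accepts, and film 2 fixes the polarization that it emits.

Now take a source with a smooth positive spectrum $\Phi(k)$ confined to $I$, and fixed disjoint bands around the $k_j$. Integrating the squared modulus of Eq. (2) gives the detected power in band $j$:
$$P_j=\pi\gamma_j\Phi(k_j)\,|\mathbf a^\dagger J_j\mathbf p|^2+O(\varepsilon^7).\tag{4}$$
If $\mathbf a^\dagger J_j\mathbf p=0$, then $P_j=O(\varepsilon^8)$. The power outside the bands is also $O(\varepsilon^8)$, while a transmitted line carries power of order $\varepsilon^6$.

To derive Eq. (2), we start from the exact equations for the tangential electric field $\mathbf e=(\mathbf e_1,\mathbf e_2)$ on the two films. This field vanishes on the metal. Denote its Fourier coefficients by $\mathbf e_{\mathbf G}=(\mathbf e_{1\mathbf G},\mathbf e_{2\mathbf G})$, and put
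$$\kappa=\sqrt{G^2-k^2},\quad q=\sqrt{G^2-n^2k^2},\quad W=\begin{pmatrix}\coth qh&-\operatorname{csch}qh\\-\operatorname{csch}qh&\coth qh\end{pmatrix},$$
where $W$ acts on the film index. We solve Maxwell's equations for each harmonic in the three uniform regions. Continuity of the tangential magnetic field through the holes then reads
$$\sum_{\mathbf G}\mathbf f_{\mathbf G}^\dagger Y_{\mathbf G}\mathbf e_{\mathbf G}=2\mathbf f_0^\dagger x_{\rm in},\qquad x_{\rm in}=(\mathbf p,0),\tag{5}$$
for every test field $\mathbf f$ of finite energy supported in the holes. The admittances are
$$Y_0=1+\frac{iqW}{k},\qquad Y_{\mathbf G}^{\perp}=\frac{i(\kappa+qW)}{k},\qquad Y_{\mathbf G}^{\parallel}=-ik\left(\frac1\kappa+\frac{n^2W}{q}\right),$$
where $\perp$ and $\parallel$ refer to the direction of $\mathbf G\neq0$. The transmitted amplitude is the mean field on film 2. By inversion symmetry the even and odd parts of $\mathbf e(\mathbf r)$ decouple, and the odd part has zero mean. We therefore keep only even fields, which are also even about the centre of each hole.

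The matrices $qW$ and $W/q$ are real functions of $q^2$. Since $nkh<\pi$, their only singularity on $I$ is the pole of $W/q$ at $q=0$, whose principal part is $(hq^2)^{-1}\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. It describes the wave guided between the films. Separating these poles turns Eq. (5) into
$$\mathbf f_0^\dagger\mathbf e_0+iR(\mathbf f,\mathbf e)+i\sum_jd_j\,\overline{L_j\mathbf f}\,L_j\mathbf e=2\mathbf f_0^\dagger x_{\rm in},\tag{6}$$
$$L_j\mathbf e=\hat{\mathbf G}_j\cdot(\mathbf e_{1\mathbf G_j}-\mathbf e_{2\mathbf G_j}),\qquad d_j=\frac{2k}{h(k^2-k_j^2)}.$$
The form $R$ is real, Hermitian and smooth in $k$.

Let $g=\sqrt{G^2+1}$. For large $G$ the matrix $W$ is exponentially close to the identity, and $\kappa,q=G+O(1/G)$. Also, the squared component of $\mathbf e_{\mathbf G}$ normal to $\mathbf G$ is $|\mathbf G\times\mathbf e_{\mathbf G}|^2/G^2$. It follows that
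$$R(\mathbf e,\mathbf e)=\sum_{\mathbf G}\left[\frac{2|\mathbf G\times\mathbf e_{\mathbf G}|^2}{kg}-\frac{k(1+n^2)|\mathbf e_{\mathbf G}|^2}{g}+O\!\left(\frac{|\mathbf G\times\mathbf e_{\mathbf G}|^2+|\mathbf e_{\mathbf G}|^2}{g^3}\right)\right].\tag{7}$$
The same expansion holds after one differentiation in $k$.

We next invert $R$ for small holes. In each hole write $\mathbf e=\boldsymbol\mu((\mathbf r-\mathbf r_\nu)/\varepsilon)$. We use the Coulomb norm
$$\|\rho\|^2=\int\frac{|\tilde\rho(\boldsymbol\xi)|^2}{|\boldsymbol\xi|}\frac{d^2\xi}{(2\pi)^2},$$
summed over holes and components, where $\tilde\rho$ is the Fourier transform. On a fixed bounded support this is equivalent to the $H^{-1/2}$ norm, so $|\tilde\rho(\boldsymbol\xi)|\le C\|\rho\|$ for $|\boldsymbol\xi|\le1$. The finite-energy aperture fields are those supported in the closed ellipses with $\|\boldsymbol\mu\|$ and $\|\operatorname{curl}\boldsymbol\mu\|$ finite [17].

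A periodic scalar $\varphi$ that equals $\rho((\mathbf r-\mathbf r_\nu)/\varepsilon)$ in the holes of one film, and vanishes elsewhere, obeys
$$\sum_{\mathbf G}\frac{|\varphi_{\mathbf G}|^2}{g}=\frac{\varepsilon^3}{S}[1+O(\varepsilon)]\,\|\rho\|^2,\qquad \sum_{\mathbf G}\frac{|\varphi_{\mathbf G}|^2}{g^3}=O(\varepsilon^4)\|\rho\|^2.\tag{8}$$
Indeed, Poisson summation turns the first sum into $S^{-1}$ times a double integral with the periodized kernel $e^{-r}/2\pi r$. This kernel is smooth between distinct holes, which therefore contribute $O(\varepsilon^4)\|\rho\|^2$. The self-interaction of a hole is $\varepsilon^3\|\rho\|^2$ with $1/|\boldsymbol\xi|$ replaced by $(\xi^2+\varepsilon^2)^{-1/2}$. The difference of these weights has integral $2\pi\varepsilon$ and is at most $\varepsilon^2/|\boldsymbol\xi|$ for $|\boldsymbol\xi|>1$, so the replacement has relative effect $O(\varepsilon)$. In the second sum, the terms with $G\le1/\varepsilon$ have $|\varphi_{\mathbf G}|\le C\varepsilon^2\|\rho\|$, and $\sum g^{-3}$ converges. The remaining terms are bounded by $\varepsilon^2$ times the first sum.

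Now split $\boldsymbol\mu=\varepsilon^{-1}\boldsymbol\mu'+\boldsymbol\mu''$, where $\boldsymbol\mu'$ is curl-free and $\boldsymbol\mu''$ is orthogonal to all curl-free fields. If $\rho$ has zero integral and is supported in an ellipse, the Poincaré-type formula
$$-\hat{\mathbf z}\times\int_0^1t^{-2}\,(\mathbf x/t)\,\rho(\mathbf x/t)\,dt$$
gives a field with curl $\rho$ supported in the same ellipse. The integrand has norm $t^{-1/2}\|\mathbf x\rho\|$, so this field has norm at most $C\|\rho\|$. Since $\boldsymbol\mu''$ has the least norm for its curl, $\|\boldsymbol\mu''\|\le C\|\operatorname{curl}\boldsymbol\mu''\|$.

We may therefore take $\|\boldsymbol\mu'\|^2+\|\operatorname{curl}\boldsymbol\mu''\|^2$ as the squared norm of the field. In this norm, Eqs. (7) and (8) give
$$R=\frac{\varepsilon}{S}\left[\frac2k\|\operatorname{curl}\boldsymbol\mu''\|^2-k(1+n^2)\|\boldsymbol\mu'\|^2+O(\varepsilon)\right],\qquad \partial_kR=O(\varepsilon).\tag{9}$$
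The leading operator is diagonal and invertible. A Neumann series thus inverts $R$ for small $\varepsilon$, uniformly on $I$.

With $\rho=\operatorname{curl}\boldsymbol\mu$, integration by parts gives $\int\boldsymbol\mu=(\int y\rho,\,-\int x\rho)$. In particular $\int\boldsymbol\mu'=0$. Evenness allows $e^{-i\varepsilon\mathbf G\cdot\mathbf x}$ to be replaced by $\cos(\varepsilon\mathbf G\cdot\mathbf x)=1+O(\varepsilon^2)$, so for fixed $\mathbf G$
$$\mathbf e_{s\mathbf G}=\frac{\varepsilon^2}{S}\Big[\sum_\nu\cos(\mathbf G\cdot\mathbf r_\nu)\int\boldsymbol\mu''_{s\nu}+O(\varepsilon)\Big].\tag{10}$$
For a real vector $\mathbf b$, maximizing $|\mathbf b\cdot\int\boldsymbol\mu|^2/\|\rho\|^2$ is Thomson's variational problem for a neutral conducting elliptical plate in a uniform field along $\hat{\mathbf z}\times\mathbf b$. The maximum is $\mathbf b\cdot\alpha\mathbf b$, with $\alpha$ given by Eq. (1) [16].

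Let $\Lambda\mathbf e=(\mathbf e_0,L_1\mathbf e,\dots,L_N\mathbf e)$. The matrix $Z=\Lambda R^{-1}\Lambda^\dagger$ is real and symmetric, with blocks $Z_{00}$ of size $4\times4$, $Z_{01}$ of size $4\times N$ and $Z_{11}$ of size $N\times N$. Writing $\zeta=k\varepsilon^3/2S$, we obtain from Eqs. (9) and (10)
$$\begin{gathered}Z_{00}=\zeta\,\mathrm{diag}\big(A_1(0),A_2(0)\big)+O(\varepsilon^4),\\ \text{column } j\text{ of }Z_{01}=\zeta\,(\mathbf u_j,-\mathbf v_j)+O(\varepsilon^4),\qquad Z,\ \partial_kZ=O(\varepsilon^3).\end{gathered}\tag{11}$$

With $\sigma_j=d_jL_j\mathbf e$, Eq. (6) is equivalent to the finite system $\Lambda\mathbf e=-iZ\,(2x_{\rm in}-\mathbf e_0,\,-i\sigma)$. Eliminating $\sigma$ gives the exact relations
$$\mathbf e_0=2\left[1-(1-iX)^{-1}\right]x_{\rm in},\qquad X=Z_{00}-Z_{01}\left[\mathrm{diag}(d_j^{-1})+Z_{11}\right]^{-1}Z_{01}^T.$$
Divide $I$ into $N$ fixed intervals, each containing one $k_j$ in its interior. On the $j$th interval the other $d_i^{-1}$ are bounded away from zero. Block inversion then gives $X=X_b-\mathbf c\mathbf c^T/\Delta$, where
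$$X_b=Z_{00}+O(\varepsilon^6),\qquad \mathbf c=\zeta(\mathbf u_j,-\mathbf v_j)+O(\varepsilon^4),\qquad \Delta=d_j^{-1}+O(\varepsilon^3).$$
The last estimate also holds for the derivative. The real function $\Delta$ is therefore strictly increasing, with a single zero $\tilde k_j=k_j+O(\varepsilon^3)$, and
$$\Delta=h(k-\tilde k_j)\left[1+O(\varepsilon^3+|k-\tilde k_j|)\right].$$

Put $U=(1-iX_b)^{-1}=1+iZ_{00}+O(\varepsilon^6)$. The formula for the inverse of a rank-one perturbation gives
$$J=-2U_{21}+\frac{2i\,(U\mathbf c)_2(U\mathbf c)_1^T}{\Delta+i\,\mathbf c^TU\mathbf c},\tag{12}$$
where the subscripts label the films. This expression extends continuously to $k=k_j$ and $k=\tilde k_j$. By Eq. (11), $U_{21}=O(\varepsilon^4)$ and
$$\mathbf c^TU\mathbf c=\zeta^2(|\mathbf u_j|^2+|\mathbf v_j|^2)[1+O(\varepsilon)].$$
The modulus of the denominator is thus comparable to $|k-\tilde k_j|+\varepsilon^6$. Replacing each quantity by its leading value at $k_j$ changes the resonant term by a relative amount $O(\varepsilon+|k-\tilde k_j|)$. The second part of this error contributes only $O(\varepsilon^6)$ to $J$, as do the other lines. This proves Eq. (2).

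We now choose the lattice. Take any $k_1<k_2<k_3$ with $k_3^2<k_1^2+k_2^2$, and define
$$k_4^2=2k_1^2+2k_2^2-k_3^2,$$
so that $k_4>k_3$. For $N=3$ or $4$, assume that $k_N<2k_1$, and choose $n>k_N/k_1$ and $h<\pi/nk_N$. Let $\mathbf G_1,\mathbf G_2$ be the reciprocal basis dual to $\mathbf D_1,\mathbf D_2$, chosen so that $\mathbf G_1$, $\mathbf G_2$ and $\mathbf G_3=\mathbf G_1+\mathbf G_2$ have lengths $nk_1$, $nk_2$ and $nk_3$. Then $\mathbf G_4=\mathbf G_1-\mathbf G_2$ has length $nk_4$, and $0<-2\mathbf G_1\cdot\mathbf G_2<G_1^2$.

For integers with $l_2\ne0$ and $\max(|l_1|,|l_2|)\ge2$, it follows that
$$|l_1\mathbf G_1+l_2\mathbf G_2|^2-G_4^2>G_1^2\,(l_1^2+l_2^2-|l_1l_2|-3)\ge0 .$$
Higher multiples of $\mathbf G_1$ are excluded by $k_N<2k_1$. An interval $I$ slightly larger than $[k_1,k_N]$ therefore meets our assumptions and contains exactly $N$ lines. For example, 630, 532 and 450 nm are admissible with $n=1.5$ and $h<150$ nm. The four wavelengths 750, 625, 520 and about 448 nm are admissible with $n=2$ and $h<112$ nm.

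To obtain (A), take $N=4$ and use all four hole positions in both films. The symmetric matrices $A_s(\mathbf G_1)$, $A_s(\mathbf G_2)$ and $A_s(\mathbf G_3)=A_s(\mathbf G_4)$ can be prescribed at will, by setting
$$\alpha_{s\nu}=\tfrac14\left[\alpha_0\mathbb 1+(-1)^{\nu_1}A_s(\mathbf G_1)+(-1)^{\nu_2}A_s(\mathbf G_2)+(-1)^{\nu_1+\nu_2}A_s(\mathbf G_3)\right].$$
For a large enough constant $\alpha_0$ these matrices are positive definite, and so they define eight ellipses.

Choose axes such that $\hat{\mathbf G}_{3,4}=(\cos\chi,\pm\sin\chi)$ with $0<\chi<\pi/2$, and put $\mathbf d_\pm=(\hat{\mathbf x}\pm\hat{\mathbf y})/\sqrt2$. The choices
$$A_1(\mathbf G_3)=\mathrm{diag}(\sec\chi,\,0),\qquad A_2(\mathbf G_3)=\mathrm{diag}(\sec\chi,\,\csc\chi)/\sqrt2$$
give $\mathbf u_3=\mathbf u_4=\hat{\mathbf x}$ and $\mathbf v_{3,4}=\mathbf d_\pm$. The symmetric matrix $\mathbf b\hat{\mathbf G}^T+\hat{\mathbf G}\mathbf b^T-(\mathbf b\cdot\hat{\mathbf G})\hat{\mathbf G}\hat{\mathbf G}^T$ maps $\hat{\mathbf G}$ to any given $\mathbf b$. We use it to make $\mathbf u_1=\mathbf u_2=\hat{\mathbf y}$ and $\mathbf v_{1,2}=\mathbf d_\pm$. Equation (3) then yields
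$$J_1=\mathbf d_+\hat{\mathbf y}^T,\qquad J_2=\mathbf d_-\hat{\mathbf y}^T,\qquad J_3=\mathbf d_+\hat{\mathbf x}^T,\qquad J_4=\mathbf d_-\hat{\mathbf x}^T.$$
Set the polarizer along $x$ or $y$ and the analyzer at $\pm45^\circ$. Each of the four settings has $\mathbf a^\dagger J_j\mathbf p=1$ for its own line and $0$ for the other three. Equations (2) and (4) now give (A).

To obtain (B), take $N=3$ and one hole per cell, at $\mathbf r=0$ and identical in the two films. Choose the ellipse with
$$\alpha=\Big(\sum_{j=1}^3\mathbf G_j\mathbf G_j^T\Big)^{-1/2}.$$
The $2\times3$ matrix with columns $\alpha\mathbf G_1,\alpha\mathbf G_2,-\alpha\mathbf G_3$ has orthonormal rows, both orthogonal to $(1,1,1)$. The Gram matrix of its columns is therefore $\delta_{ij}-1/3$, so they meet at $120^\circ$. The ellipticity thus compensates exactly for the distortion of the lattice, and $J_j=\hat{\mathbf u}_j\hat{\mathbf u}_j^T$ with three equally spaced directions $\theta_j$. A linear polarizer at angle $\phi$ and a linear analyzer at angle $\psi$ give the line amplitudes
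$$t_j=\cos(\phi-\theta_j)\cos(\psi-\theta_j),\qquad \sum_jt_j^2=\tfrac38\left[1+2\cos^2(\phi-\psi)\right]\ge\tfrac38 .\tag{13}$$

Given any nonnegative weights $w_1,w_2,w_3$, not all zero, take the real quadratic form on the plane whose values at $\hat{\mathbf u}_1,\hat{\mathbf u}_2,\hat{\mathbf u}_3$ are $\sqrt{w_1},-\sqrt{w_2},\sqrt{w_3}$. It is not definite, so it is a product of two real linear forms. Their directions define $\phi$ and $\psi$, and then $t_j^2\propto w_j$. The factors $\gamma_j\Phi(k_j)$ in Eq. (4) can be absorbed into the weights, and the lower bound in Eq. (13) makes the $O(\varepsilon)$ error uniform. The whole colour triangle is therefore reached. For a pure colour the polarizer blocks one unwanted line and the analyzer blocks the other, leaving $|t_j|=3/4$. This proves (B).

It remains to prove (C). Consider any fixed linear device, any source spectrum, disjoint bands $B_1,\dots,B_N$, and achromatic polarizers that may be elliptical. Regard a setting $V=\mathbf p\mathbf a^\dagger$ as a vector in $\mathbb C^4$. The band powers
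$$P_j=\int_{B_j}\Phi\,|\mathrm{Tr}\,JV|^2\,dk=V^\dagger M_jV$$
are positive semidefinite Hermitian forms. The total power $P=V^\dagger MV$ satisfies $\sum_jM_j\le M$. A depolarizing device only adds an incoherent sum under the integral. The rank of $M$ is at most the dimension $d\le4$ of the space spanned by the Jones matrices.

On the range of $M$, put $E_j=M^{-1/2}M_jM^{-1/2}$, and let $y$ be the unit vector along $M^{1/2}V$. The purity is $P_j/P=y^\dagger E_jy\le\mathrm{Tr}\,E_j$. Even with a separate setting for each band, we therefore have
$$\sum_j(\text{purity of colour }j)\le d\le4.\tag{14}$$
This counting argument is of the kind used for brightness theorems for waves [18]. It limits five colours to a mean purity of $4/5$, while (A) attains the bound with four.

For a device with fixed principal axes, $d\le2$. Without an analyzer the same proof applies to $\mathbf p\in\mathbb C^2$ and again gives 2. In either case the mean purity cannot exceed $2/3$ for three colours or $1/2$ for four, however the resonances are designed. Both of our structures exceed these values for small $\varepsilon$.

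Four colours cannot be freely mixed, even approximately. Suppose that a sequence of devices approaches the four pure colours and their six equal pairwise mixtures with errors tending to zero. By Eq. (14), $M$ eventually has rank 4. Every setting has $\det V=0$, so its vector $y$ is a zero of the nonzero quadratic form $Q(y)=\det(M^{-1/2}y)$. We rescale $Q$ to unit norm. By compactness, a subsequence of the $E_j$, of $Q$ and of the ten vectors converges, and in the limit all ten targets are met exactly.

Since $\sum_jE_j\le1$, the four pure-colour vectors $y_j$ are then orthonormal and $E_j=y_jy_j^\dagger$. The vector of each pairwise mixture is $\beta y_i+\beta'y_j$ with $\beta\beta'\ne0$. As $Q$ vanishes at all ten vectors, all of its matrix elements in the basis $y_j$ vanish. This contradicts its unit norm. Every device therefore misses one of the ten targets by at least a universal positive amount, and the three colours of (B) are the maximum.

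Finally, consider the direct beam of one passive reciprocal film, thin enough for the tangential electric field to be continuous across it, on a substrate of index $n_s$. Its reflection matrix $r$ is symmetric, its transmission matrix is $t=1+r$, and $J=\sqrt{n_s}\,t$. Thus $J$ is symmetric and $d\le3$, so a single thin film cannot achieve (A).

Passivity, $|r\mathbf p|^2+n_s|t\mathbf p|^2\le|\mathbf p|^2$, is equivalent to $\|F\|\le1$ for $F=(1+n_s)t-1$. The same constraint underlies the known 25% limit on polarization conversion by a sheet [19]. Let $\Theta(J)=J-\tfrac12(\mathrm{Tr}\,J)\mathbb 1$. A $2\times2$ matrix and its adjugate have equal operator norms, and $\Theta(F)=(F-\mathrm{adj}\,F)/2$. Hence
$$\|\Theta(J)\|=\frac{\sqrt{n_s}}{1+n_s}\|\Theta(F)\|\le\frac12 .$$

Suppose that three settings isolate three frequencies, so that $\mathbf a_j^\dagger J(k_i)\mathbf p_j=\tau_j\delta_{ij}$ with $\tau_j\ne0$. The matrices $J(k_j)$ then form a basis of the symmetric matrices, and the functionals $J\mapsto\mathbf a_j^\dagger J\mathbf p_j/\tau_j$ form the dual basis. On this space $\Theta$ is a projection of rank 2. Computing its trace in this basis gives
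$$2=\sum_{j=1}^3\frac{\mathbf a_j^\dagger\,\Theta(J(k_j))\,\mathbf p_j}{\tau_j}\le\sum_{j=1}^3\frac1{2|\tau_j|}.$$
The transmittances $T_j=|\tau_j|^2$ therefore satisfy
$$T_1^{-1/2}+T_2^{-1/2}+T_3^{-1/2}\ge4,\tag{15}$$
and at least one of them is at most $9/16$. The three projectors of design (B) satisfy the same constraints with $n_s=1$ and give equality, so passivity and reciprocity allow no better constant. This completes the proof of (C).

In conclusion, a polarizer and an analyzer can switch at most four colours and freely mix at most three, and two metal films with elliptical holes reach each of these limits. Four-colour switching is achieved with peak transmittance approaching unity. The constructions assume infinite arrays, normal incidence and lossless materials, and the fourth wavelength in (A) is fixed by the other three. The linewidths, and with them the power passed from a broadband source, decrease as $\varepsilon^6$. Absorption must be weak on that scale, and we have not established the performance of real metals at visible wavelengths. Whether two films can mix three colours freely at a transmittance above $9/16$ is also left open.
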